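\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand*{\ol}{\overline}
\newcommand*{\wt}{\widetilde}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\D}{\mathbb{D}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cJ}{\mathcal{J}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\Var}{\operatorname{Var}}
\newcommand*{\Res}{\operatorname{Res}}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}
\newcommand*{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
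\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}

\title{Inhomogeneous affine Volterra processes: the full transform formula and infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponential-affine transform formula for affine Volterra processes is known under two hypotheses: a Riccati-Volterra equation has a global solution, and an associated local martingale is a true martingale. We remove both. For an arbitrary state space and an arbitrary kernel $K(t,s)$ that is uniformly square integrable, the conditional Fourier-Laplace functional has no zeros and is exponential-affine whenever it is defined, and the process is unique in law. We also show that every real affine functional of the process is infinitely divisible with a completely monotone L\'evy density. Under a nondegeneracy condition, which cannot be omitted, the Riccati-Volterra equation is globally solvable for real data exactly when the exponential moment is finite, and for every non-real multiple of real data. In particular, the fractional Riccati equation of the rough Heston model never explodes for a non-real exponent.
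\end{abstract}

\section*{Introduction}

Let $X$ be a weak solution of the $d$-dimensional stochastic Volterra equation
\begin{equation}\label{eq:sve}
X_t=X_0+\int_0^tK(t,s)b(s,X_s)ds+\int_0^tK(t,s)\sigma(s,X_s)dW_s,\quad t\in[0,T],
\end{equation}
whose coefficients are affine on the state space,
\begin{equation}\label{eq:affine}
b(s,x)=b^0(s)+B(s)x,\qquad \sigma(s,x)\sigma(s,x)^T=a(s,x)=A^0(s)+\sum_{i=1}^dA^i(s)x_i .
\end{equation}
For a complex row vector $u$ and an integrable row vector valued function $f$ put
\begin{equation}\label{eq:F}
F=uX_T+\int_0^Tf(s)X_sds .
\end{equation}
With $A(s,v)=(vA^1(s)v^T,\dots,vA^d(s)v^T)$, the associated Riccati-Volterra equation is
\begin{equation}\label{eq:ric}
\psi(t)=uK(T,t)+\int_t^T\Big(f(s)+\psi(s)B(s)+\frac12A(s,\psi(s))\Big)K(s,t)ds .
\end{equation}
The main result of Ackermann, Kruse \& Overbeck \cite[Theorem 2.1]{AKO}, which extends Abi Jaber, Larsson \& Pulido \cite[Theorem 4.3]{AJLP}, concerns the process
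\begin{equation}\label{eq:Y}
Y_t=Y_0+\int_0^t\psi(s)\sigma(s,X_s)dW_s-\frac12\int_0^t\psi(s)a(s,X_s)\psi(s)^Tds
\end{equation}
with an explicit constant $Y_0$. It states that \emph{if} \eqref{eq:ric} has a solution $\psi\in L^2$ and \emph{if} $\exp(Y)$ is a true martingale, then
\begin{equation}\label{eq:formula}
\E[e^F\,|\,\cF_t]=\exp(Y_t),\quad t\in[0,T].
\end{equation}

We obtain four results. The first three need no assumption beyond those of \cite[Theorem 2.1]{AKO} on the equation \eqref{eq:sve}. First, for a solution $\psi\in L^2$ of \eqref{eq:ric}, the process $\exp(Y)$ is a true martingale if and only if $\E[e^{\Re F}]<\infty$, and this always holds for real data (Theorem~\ref{thm:mart}). Uniqueness in law for \eqref{eq:sve} follows. Second, for real data the conditional law of $F$ given $\cF_t$ is infinitely divisible, with a L\'evy density that is completely monotone on both half-lines (Theorem~\ref{thm:id}). Third, our main result, Theorem~\ref{thm:main}, shows that \eqref{eq:formula} holds with a deterministic $\psi$ in \eqref{eq:Y} as soon as its left-hand side is defined, that is, as soon as $\E[e^{\Re F}]<\infty$. Fourth, under the nondegeneracy condition \ref{A3}, this $\psi$ can be chosen as the $L^2$-solution of \eqref{eq:ric}. That solution even exists far outside the domain of the transform, for instance for all data $(zu,zf)$ with $(u,f)$ real and $z\in\C\setminus\R$ (Theorem~\ref{thm:global}). Condition \ref{A3} holds if $\E[X_t]$ stays away from the boundary of a convex state space, and Remark~\ref{rem:A3} shows that it cannot be omitted.

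In the general transform theorems for Volterra equations that we know, the two hypotheses are kept and then verified for particular models. Besides \cite{AJLP,AKO} we mention Abi Jaber \cite{AJ} and Bondi, Livieri \& Pulido \cite{BLP} for equations with jumps, Gnabeyeu, Pag\`es \& Rosenbaum \cite{GPR} and Custers, Karbach \& Friesen \cite{CKF} for measure-valued data, and G\"unther \& Overbeck \cite{GO} for positive semidefinite matrices. For kernels that are not of convolution type, the closest result is due to Abi Jaber, Alfonsi \& Szulda \cite{AAS}. They prove uniqueness in law and solve the Riccati-Volterra equation for the Laplace transform of square-root processes on the orthant, with kernels that preserve nonnegativity. For polynomial Volterra processes on general state spaces, moment formulas are derived in \cite{Poly}.

For affine Markov processes, the equivalence between finite exponential moments and global solutions of Riccati equations is due to Filipovi\'c \& Mayerhofer \cite{FM}, Spreij \& Veerman \cite{SV} and Keller-Ressel \& Mayerhofer \cite{KRM}. For the rough Heston model, moment explosions are analysed by Gerhold, Gerstenecker \& Pinter \cite{GGP}. Affine processes on general state spaces need not be infinitely divisible, so zeros of the transform have to be excluded. This difficulty, and the idea of resolving it by complex analysis, appear in \cite{SV}. That paper works with a Markov family over all starting points, whereas we have a single solution of \eqref{eq:sve}. We show instead that a zero of $z\mapsto\E[e^{zF}|\cF_t]$ cannot move in time.

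The laws in Theorem~\ref{thm:id} belong to the class studied by Bondesson \cite{Bon} and Kwa\'snicki \cite{Kwa}. For the classical Heston model, a related factorization of the characteristic function was obtained from its explicit form by del Ba\~no Rollin, Ferreiro-Castilla \& Utzet \cite{BFU}. For the rough Heston model, Boyarchenko, de Innocentis \& Levendorski\u{\i} \cite[Section 2.2]{BIL} base a pricing method on the assumption, which they state as unproved, that the logarithm of the characteristic function extends analytically to a cone. Corollary~\ref{cor:heston} proves this.

\bigskip

\textbf{Notation:} We write $\|\cdot\|$ for the Frobenius norm, $v^T$ for the transpose and $v^*$ for the conjugate transpose. The spaces $L^1$ and $L^2$ consist of functions on $[0,T]$ whose values are complex row vectors of length $d$, and $\|\cdot\|_2$ is the norm of $L^2$. We abbreviate $\E_t=\E[\,\cdot\,|\cF_t]$ and $\Var_t\xi=\E_t[(\xi-\E_t\xi)^2]$, without complex conjugation. The stochastic exponential is denoted by $\cE$, the open unit disc by $\D$ and the open upper half-plane by $\C_+$. Constants $C$ may change from line to line.

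\section{Moment bounds and affine functionals}\label{sec:mom}

Let $T\in(0,\infty)$, $E\subseteq\R^d$ and $X_0\in E$. The following assumptions are in force throughout. They follow from those of \cite[Theorem 2.1]{AKO}.

\begin{assumption}\label{A1}
The kernel $K\colon[0,T]^2\to\R^{d\times d}$ is measurable, $K(t,s)=0$ for $s>t$, and $\sup_t\int_0^t\|K(t,s)\|^2ds<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
The functions $b$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times m}$ are measurable and satisfy \eqref{eq:affine} on $[0,T]\times E$. Here $b^0$ and $B=(b^1\dots b^d)$ are square integrable, and $A^0,\dots,A^d$ are bounded and measurable with values in the real symmetric matrices.
\end{assumption}

We fix a weak solution. This is a filtered probability space $(\Omega,\cF,(\cF_t),P)$ with the usual conditions, an $m$-dimensional Brownian motion $W$, and a continuous adapted $E$-valued process $X$ such that \eqref{eq:sve} holds almost surely for each $t$. We put
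\[
\sigma_t=\sigma(t,X_t),\quad a_t=a(t,X_t),\quad M_t=\int_0^t\sigma_sdW_s,\quad \ol x(t)=\E X_t,\quad \ol a(t)=a(t,\ol x(t)).
\]

\begin{lemma}\label{lem:mom}
We have $\sup_t\E\|X_t\|^2<\infty$.
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t:\|X_t\|\ge n\}$ and $\mu_n(t)=\sup_{s\le t}\E[\|X_s\|^21_{\{s<\tau_n\}}]\le n^2$. On $\{t<\tau_n\}$ we may insert $1_{\{s<\tau_n\}}$ into both integrals in \eqref{eq:sve}. Since $\|\sigma_s\|^2\le C(1+\|X_s\|)$, the Cauchy-Schwarz inequality and It\^o's isometry give
\[
\mu_n(t)\le C+C\int_0^t\|B(s)\|^2\mu_n(s)ds+C\mu_n(t)^{1/2},
\]
with $C$ independent of $n$. Bound the last term by $C+\mu_n(t)/2$ and apply the lemmas of Gronwall and Fatou.
\end{proof}

Thus $h\mapsto\int_0^Th\,dM$ is a bounded operator from $L^2$ to $L^2(P)$. We denote by $\cA$ the space of random variables
\[
F=c+\int_0^Th(s)dM_s,\qquad c\in\C,\ h\in L^2,
\]
and call $h$ an \emph{integrand} of $F$. For real $F$ we take $h$ real.

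For $R\in L^1$ let $\cK R=\int_0^TR(s)K(s,\cdot)ds$, a Bochner integral in $L^2$. By \ref{A1},
\[
\|1_{[t,T]}\cK R\|_2\le C\int_t^T\|R(s)\|ds .
\]
Let $\wt B$ be a square integrable complex matrix function. Split $[0,T]$ into intervals on which $\wt B$ has small $L^2$-norm and solve backwards by contraction. This shows:
\begin{equation}\label{eq:inv}
\psi\mapsto\psi-\cK(\psi\wt B)\ \text{ has a bounded inverse on }L^2,
\end{equation}
and the inverse preserves the property of vanishing on an interval $(t,T]$. Hence we can define $G(t,\cdot)$, row by row, through $G(t,\cdot)=K(t,\cdot)+\cK(G(t,\cdot)B)$. The kernel $G$ again satisfies \ref{A1}. We put $\cG R=\int_0^TR(s)G(s,\cdot)ds$ and
\[
\varphi\diamond\chi=\cG\big((\varphi A^1\chi^T,\dots,\varphi A^d\chi^T)\big),\qquad\varphi,\chi\in L^2 .
\]
By \eqref{eq:bracket} below, this symmetric bilinear map is the diamond product of \cite{AGR,FGR}, written for integrands.

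\begin{lemma}\label{lem:aff}
For $t\in[0,T]$ and $\varphi,\chi\in L^2$ we have
\begin{align}
X_t&=\ol x(t)+\int_0^tG(t,s)dM_s,\qquad \ol x(t)=X_0+\int_0^tG(t,s)b(s,X_0)ds,\label{eq:XG}\\
\int_0^T\varphi a_s\chi^Tds&=\int_0^T\varphi\ol a\chi^Tds+\int_0^T\varphi\diamond\chi\,dM.\label{eq:bracket}
\end{align}
The space $\cA$ is stable under $\E_t$ and under conditional covariances. The variable \eqref{eq:F} belongs to $\cA$, with integrand $h=uG(T,\cdot)+\cG f$, and for $\psi\in L^2$ equation \eqref{eq:ric} is equivalent to
\begin{equation}\label{eq:R}
\psi=h+\tfrac12\psi\diamond\psi .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\int_0^\cdot b(s,X_s)ds+M$. The operator $h\mapsto\int_0^Th\,dS$ from $L^2$ to $L^2(P)$ is bounded, so it commutes with Bochner integrals. Applied to the definition of $G$, it gives
\[
\int_0^tG(t,s)dS_s=X_t-X_0+\int_0^tG(t,s)B(s)(X_s-X_0)ds,
\]
which is \eqref{eq:XG}. In the same way $\int_0^TR(X-\ol x)ds=\int_0^T\cG R\,dM$ for $R\in L^1$. This yields \eqref{eq:bracket} and the integrand of \eqref{eq:F}. If $\xi_1,\xi_2\in\cA$ have integrands $\varphi,\chi$, then their conditional covariance is $\E_t\int_t^T\varphi a_s\chi^Tds$, which lies in $\cA$ by \eqref{eq:bracket}. Finally, \eqref{eq:R} results from \eqref{eq:ric} by applying the inverse in \eqref{eq:inv} with $\wt B=B$.
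\end{proof}

From now on $F$ is any element of $\cA$ with a given integrand $h$, and \eqref{eq:R} is its Riccati-Volterra equation. This includes all linear combinations of $X_{t_1},\dots,X_{t_n}$. Equation \eqref{eq:R} has at most one solution in $L^2$, because the difference $\varphi$ of two solutions satisfies $\varphi=\cK(\varphi\wt B)$ for some square integrable $\wt B$. In particular the solution is real if $h$ is real. Given a solution $\psi$, we define $Y$ by \eqref{eq:Y} with
\begin{equation}\label{eq:Y0}
Y_0=\E F+\frac12\int_0^T\psi\ol a\psi^Tds .
\end{equation}
Then $Y_T=F$ by \eqref{eq:bracket}. For $F$ as in \eqref{eq:F}, inserting \eqref{eq:XG} into \eqref{eq:Y0} gives the constant used in \cite{AKO},
\begin{equation}\label{eq:Y0AKO}
Y_0=uX_0+\int_0^T\Big(f(s)X_0+\psi(s)b(s,X_0)+\frac12\psi(s)a(s,X_0)\psi(s)^T\Big)ds .
\end{equation}

Let $c_A=\sup_s(\sum_{i=1}^d\|A^i(s)\|^2)^{1/2}$, and put
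\[
\gamma_\delta(s)=c_A\Big(\int_{(s-\delta)^+}^s\|G(s,r)\|^2dr\Big)^{1/2},\qquad\gamma=1+\sup_s\gamma_T(s).
\]
Then $\gamma_\delta\le\gamma$, and $\gamma_\delta\to0$ pointwise as $\delta\downarrow0$. If $I$ is an interval of length $\delta$, then $(1_I\varphi)\diamond\chi=(1_I\varphi)\diamond(1_I\chi)$ vanishes to the right of $I$. Moreover,
\begin{equation}\label{eq:bil}
\|\varphi\diamond\chi\|_2\le\gamma\int_0^T\|\varphi\|\|\chi\|ds,\qquad
\big\|1_I\big((1_I\varphi)\diamond\chi\big)\big\|_2\le\int_I\gamma_\delta\|\varphi\|\|\chi\|ds .
\end{equation}

\begin{lemma}\label{lem:exp}
Let $h\in L^2$ be real and let $I=[s,t]$ have length $\delta$. If $16\gamma\int_I\gamma_\delta\|h\|^2dr\le1$, then $\E_s\exp(\int_Ih\,dM)<\infty$ almost surely. If $4\gamma\|h\|_2\le1$, then $\E\exp(\int_0^Th\,dM)<\infty$.
\end{lemma}

\begin{proof}
We may assume $h=1_Ih$. Consider the map $\varphi\mapsto\frac121_I((h+\varphi)\diamond(h+\varphi))$ on the real functions that vanish outside $I$ and satisfy $\|\varphi\|_2\le1/(4\gamma)$. By \eqref{eq:bil}, its values have norm at most $\int_I\gamma_\delta(\|h\|^2+\|\varphi\|^2)dr\le1/(8\gamma)$, and its Lipschitz constant is at most $\|\gamma_\delta h\|_2+1/4\le1/2$. If $\varphi$ is the fixed point and $\psi=h+\varphi$, then \eqref{eq:bracket} gives
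\[
\int_Ih\,dM=\int_I\psi\,dM-\frac12\int_I\psi a_r\psi^Tdr+\frac12\E_s\int_I\psi a_r\psi^Tdr .
\]
A positive local martingale is a supermartingale. Hence $\E_s\exp(\int_Ih\,dM)$ is at most the exponential of the last term, which is deterministic if $s=0$.
\end{proof}

\section{The martingale property}\label{sec:mart}

\begin{theo}\label{thm:mart}
Let $F\in\cA$ and let $\psi\in L^2$ solve \eqref{eq:R}. Then $\exp(Y)$ is a true martingale if and only if $\E e^{\Re F}<\infty$, and in this case \eqref{eq:formula} holds. If $F$ and its integrand are real, then $\E e^F<\infty$ holds automatically.
\end{theo}

\begin{proof}
The condition is necessary because $Y_T=F$. In the real case $\exp(Y)$ is a positive local martingale, so $\E e^F\le e^{Y_0}$.

For sufficiency we adapt the classical piecewise use of Novikov's criterion. Split $[0,T]$ into finitely many intervals $I$ with $24\gamma^2\|1_I\psi\|_2^2\le1$. For such an $I=[s,t]$, the real variable $\Lambda=\int_I\psi a_r\psi^*dr$ belongs to $\cA$ and has an integrand of norm at most $\gamma\|1_I\psi\|_2^2$. Hence $\E e^{6\Lambda}<\infty$ by Lemma~\ref{lem:exp}. Let $N=\int_0^\cdot1_I\psi\,dM$ and $L=\cE(N)$. Then
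\[
|L|^2=\cE(4\Re N)^{1/2}\exp\big(3\langle\Re N\rangle+\langle\Im N\rangle\big)\le\cE(4\Re N)^{1/2}e^{3\Lambda}.
\]
So $\E|L_\tau|^2\le(\E e^{6\Lambda})^{1/2}$ for all stopping times $\tau$, and $L$ is a martingale. On $I$ we have $e^Y=e^{Y_s}L$. If $e^{Y_t}$ is integrable, it follows that $\E_re^{Y_t}=e^{Y_r}$ for $r\in I$; in particular $e^{Y_s}$ is integrable. Backward induction over the intervals, starting from $e^{Y_T}=e^F$, completes the proof.
\end{proof}

For $F\in\cA$ with integrand $h$ we fix a number $r_F>0$ with
\begin{equation}\label{eq:rF}
8\gamma r_F\|h\|_2\le1 .
\end{equation}
By Lemma~\ref{lem:exp}, $\E e^{\Re(zF)}<\infty$ for $|z|\le2r_F$. By Lemma~\ref{lem:fix}, for $|z|<r_F$ the equation $\psi=zh+\frac12\psi\diamond\psi$ has a solution $\psi_z\in L^2$, which is holomorphic in $z$. So Theorem~\ref{thm:mart} applies to $zF$ for these $z$.

\begin{corollary}\label{cor:unique}
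\begin{enumerate}
\item[(i)] Any two $E$-valued continuous weak solutions of \eqref{eq:sve} have the same law.
\item[(ii)] For real $\theta\in L^2$, the variable $\cE(\int_0^\cdot\theta\,dM)_T$ is the density of a probability measure $P^\theta\sim P$. Under $P^\theta$, the process $X$ is a weak solution of \eqref{eq:sve} with $b^i$ replaced by $b^i+A^i\theta^T$, $i=0,\dots,d$. The new coefficients satisfy \ref{A2}, and the space $\cA$ formed under $P^\theta$ contains the original one.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $F=\sum_jv_jX_{t_j}$ with real row vectors $v_j$. By \eqref{eq:XG} and \eqref{eq:Y0}, the value of $\E e^{zF}$ for small real $z$ depends only on $X_0$, $K$, $b$ and $a$. This determines the law of $F$, and hence the finite-dimensional distributions of $X$.

(ii) Apply Theorem~\ref{thm:mart} to $F=\int_0^T\theta\,dM-\frac12\int_0^T\theta a_s\theta^Tds$, for which $\theta$ solves \eqref{eq:R}, and then Girsanov's theorem. The new driving martingale is $M-\int_0^\cdot a_s\theta^Tds$. So the last claim follows from \eqref{eq:bracket} under $P^\theta$.
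\end{proof}

\section{Zeros of the conditional transform}\label{sec:zeros}

The next result extends the local representation of $\E_te^{zF}$ to the interior of its domain. We need it conditionally on an event $\Gamma\in\cF_s$.

\begin{propo}\label{prop:zeros}
Let $F\in\cA$, $s\in[0,T)$ and $\Gamma\in\cF_s$ with $P(\Gamma)>0$. Let $D\subset\C$ be a bounded convex open set containing $0$ such that $\E[1_\Gamma\sup_{z\in D}|e^{zF}|^p]<\infty$ for some $p>1$. Then, on $\Gamma$,
\[
\E_te^{zF}=\exp(Y_t(z)),\qquad t\in[s,T],\ z\in D,
\]
where almost surely $Y$ is jointly continuous, holomorphic in $z$, and satisfies $Y_t(0)=0$ and $Y_T(z)=zF$. For each $z\in D$ there is a deterministic measurable function $\psi_z$ such that, on $\Gamma$, we have $\int_s^T\|\psi_z(t)\sigma_t\|^2dt<\infty$ and
\[
dY_t(z)=\psi_z(t)dM_t-\tfrac12\psi_z(t)a_t\psi_z(t)^Tdt .
\]
If $s=0$ and $\Gamma=\Omega$, then $Y_0(z)$ is deterministic.
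\end{propo}

\begin{proof}
We work on $\Gamma$ under $P(\cdot\,|\Gamma)$ and on the time interval $[s,T]$. This does not affect conditional expectations or the Brownian motion. Let $\phi\colon\D\to D$ be a conformal bijection with $\phi(0)=0$. A prime denotes the derivative in $w\in\D$.

1. \emph{A holomorphic martingale representation.} Consider the variables $\xi\in L^p(P)$ for which $\E_t\xi=\E_s\xi+\int_s^tH\,dW$ with some predictable $H$. By the inequalities of Doob and Burkholder-Davis-Gundy they form a closed subspace. On this subspace the $L^p(P)$-norms of $\sup_t|\E_t\xi|$ and of $(\int_s^T\|H\|^2dt)^{1/2}$ are bounded by a multiple of the norm of $\xi$.

Write $e^{\phi(w)F}=\sum_n\xi_nw^n$. By Cauchy's estimate the $\xi_n$ are bounded in $L^p(P)$. They belong to the subspace, because $e^{\phi(w)F}$ does for small $w$ by Theorem~\ref{thm:mart}. Let $H^n$ correspond to $\xi_n$, and put
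\[
N_t(w)=\sum_nw^n\E_t\xi_n,\qquad H_t(w)=\sum_nw^nH^n_t .
\]
Almost surely, $N$ is continuous on $[s,T]\times\D$, holomorphic in $w$ and equal to $1$ at $w=0$. Also $H_t$ is holomorphic on $\D$ for almost every $t$, and $\int_s^T\sup_{|w|\le r}\|H_t(w)\|^2dt<\infty$ for $r<1$. We have $N_t(w)=\E_te^{\phi(w)F}$ and $dN_t(w)=H_t(w)dW_t$.

For small $w$ expand $\psi_{\phi(w)}=\sum_n\psi^{(n)}w^n$ in $L^2$. For almost every $t$ the series $\sum_n\psi^{(n)}(t)w^n$ converges in a fixed disc around $0$. Apply Theorem~\ref{thm:mart} to a countable dense set of small $w$. It follows that, $dt\otimes P$-almost everywhere, the meromorphic function $\Xi_t=H_t/N_t$ on $\D$ satisfies
\begin{equation}\label{eq:germ}
\Xi_t(w)=\sum_n\psi^{(n)}(t)w^n\sigma_t\quad\text{near }w=0 .
\end{equation}

2. \emph{The possible poles are deterministic.} Fix $t$. By \eqref{eq:germ}, the germs at $0$ of the components of $\Xi_t$ lie in a deterministic vector space of dimension at most $d$. Those germs in this space that extend meromorphically to $\D$ form a subspace. Let $\Sigma_t$ be the set of poles of the members of a basis of it. Then $\Sigma_t$ is countable and deterministic. For almost every $t$, it almost surely contains all poles of $\Xi_t$.

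3. \emph{An isolated zero does not move.} Fix a rational $q\in[s,T)$, integers $k,l\ge1$, and an open disc $\Delta$ with rational centre and radius whose closure lies in $\D$. Consider the following property of $t$: $|N_t|>1/l$ on $\partial\Delta$, and $N_t$ has exactly one distinct zero in $\Delta$, of multiplicity $k$. Let $\tau$ be the first time in $[q,T]$ at which it fails, with $\tau=T$ if it never does. This is a stopping time. On $\{\tau>q\}$ and for $t\in[q,\tau)$ denote the zero by $\zeta_t$. Then
\[
k\zeta_t^j=\frac1{2\pi i}\oint_{\partial\Delta}w^j\frac{N_t'(w)}{N_t(w)}dw,\qquad j\ge1 .
\]
On $\partial\Delta$, It\^o's formula gives $d(N'/N)=\Xi'dW-\frac12(\Xi\Xi^T)'dt$. The suprema of $\|\Xi_t\|$ and $\|\Xi_t'\|$ over $\partial\Delta$ are square integrable on $[q,\tau]$, so the stochastic Fubini theorem \cite[Theorem 2.2]{Ver} applies. After an integration by parts along $\partial\Delta$ we obtain
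\begin{equation}\label{eq:zeta}
k\,d(\zeta_t^j)=-j\Res_{\zeta_t}(w^{j-1}\Xi_t)\,dW_t+\frac j2\Res_{\zeta_t}(w^{j-1}\Xi_t\Xi_t^T)\,dt .
\end{equation}
Extend $\zeta$ constantly after $\tau$, and by $0$ on $\{\tau=q\}$. Then $\zeta$ is a continuous semimartingale on $[q,T]$. Its diffusion coefficient $\eta_t$ equals $-k^{-1}\Res_{\zeta_t}\Xi_t$ before $\tau$ and $0$ afterwards. By part 2, $\eta_t\ne0$ implies $\zeta_t\in\Sigma_t$.

Let $(\wt\zeta,\wt\eta)$ be an independent copy of $(\zeta,\eta)$ on the product space. The occupation time formula, applied to the real and imaginary parts of $\zeta-\wt\zeta$, gives
\[
\int_q^T1_{\{\zeta_t=\wt\zeta_t\}}(\|\eta_t\|^2+\|\wt\eta_t\|^2)dt=0 .
\]
Hence, for almost every $t$,
\[
\sum_{x\in\Sigma_t}P(\zeta_t=x,\eta_t\ne0)^2\le(P\otimes P)(\zeta_t=\wt\zeta_t,\eta_t\ne0)=0 .
\]
So $\eta=0$ almost everywhere, and all $\zeta^j$ have finite variation. By \eqref{eq:zeta}, $\Res_{\zeta_t}(w^{j-1}\Xi_t)=0$ for all $j\ge1$, which means that $\Xi_t$ has no pole at $\zeta_t$. Then the drift in \eqref{eq:zeta} vanishes too, and $\zeta$ is constant.

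There are countably many choices of $(q,k,l,\Delta)$. Therefore, almost surely, the following holds for every rational disc $\Delta$ and every interval $J$:
\begin{itemize}
\item[$(*)$] if for all $t\in J$ the function $N_t$ has no zero on $\partial\Delta$ and exactly one distinct zero in $\Delta$, then this zero does not depend on $t\in J$.
\end{itemize}

4. \emph{There are no zeros.} We argue pathwise. Let $\Delta_0$ be a disc with closure in $\D$, and let $J$ be an interval on which $N$ has no zero on $\partial\Delta_0$. The number of zeros in $\Delta_0$, counted with multiplicity, is constant on $J$. Choose $t_0\in J$ at which the number of distinct zeros is maximal. Let $J_0$ be the set of $t\in J$ for which $N_t$ and $N_{t_0}$ have the same zero set in $\Delta_0$.

By continuity and maximality, $J_0$ is closed in $J$. To see that it is open, take $t_1\in J_0$ and surround the zeros of $N_{t_1}$ by small disjoint rational discs in $\Delta_0$. For $t$ near $t_1$, each disc contains a zero of $N_t$ by Rouch\'e's theorem. By maximality it contains exactly one, and $(*)$ applies. Thus $J_0=J$.

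It follows that for every $w\in\D$ the closed set $\{t:N_t(w)=0\}$ is also open in $[s,T]$. It does not contain $T$, so it is empty.

5. Let $Y_t(\phi(w))$ be the holomorphic logarithm of $N_t(w)$ that vanishes at $w=0$. It\^o's formula gives $dY=\Xi\,dW-\frac12\Xi\Xi^Tdt$. Now $\Xi_t$ is holomorphic on $\D$, so the series \eqref{eq:germ} converges on all of $\D$. Lemma~\ref{lem:det} provides $\psi_z$. If $s=0$ and $\Gamma=\Omega$, then $Y_0(z)$ is deterministic for small $z$, and hence for all $z\in D$.
\end{proof}

The following consequence drives the next section. Its last step is the classical coefficient bound for typically real functions \cite{Rog}.

\begin{corollary}\label{cor:var}
Let $\xi\in\cA$ be nonnegative, $s\in[0,T)$ and $R>0$. If $\E_se^{R\xi}<\infty$ almost surely, then $\Var_s\xi\le\frac8R\E_s\xi$.
\end{corollary}

\begin{proof}
It suffices to work on $\Gamma=\{\E_se^{R\xi}\le n\}$. Apply Proposition~\ref{prop:zeros} to $\xi$ with $D=\{|z|<R/2\}$ and $p=2$. The variable $S=\sup_{t\ge s}\E_te^{R\xi/2}\ge1$ is square integrable on $\Gamma$, and $\Re Y_t(z)\le\log S$. The Borel-Carath\'eodory inequality gives $|Y_t(z)|\le C_z\log S$.

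Fix $z\in D$ with $\Im z\ge0$, write $\psi_z(t)\sigma_t=\alpha_t+i\beta_t$, and put
\[
L_t=\exp\Big(\Re Y_t(z)-\frac12\int_s^t\|\beta_r\|^2dr\Big)\le S .
\]
Then $dL=L\alpha\,dW$ and $d\Im Y(z)=\beta\,dW-\alpha\beta^Tdt$. So $L\Im Y(z)$ is a local martingale. It is dominated by $C_zS\log S$, and hence is a martingale. As $\Im Y_T(z)=\xi\Im z\ge0$, we conclude that $\Im Y_s(z)\ge0$.

The Taylor coefficients $y_n$ of $Y_s$ are real, with $y_1=\E_s\xi$ and $y_2=\frac12\Var_s\xi$. For $r<R/2$ we have $y_nr^n=\frac2\pi\int_0^\pi\Im Y_s(re^{i\vartheta})\sin(n\vartheta)d\vartheta$. Since $\sin2\vartheta\le2\sin\vartheta$ on $[0,\pi]$, this gives $y_2r\le2y_1$. Let $r\uparrow R/2$.
\end{proof}

\section{Infinite divisibility}\label{sec:id}

\begin{theo}\label{thm:id}
Let $F\in\cA$ be real and let $r=r_F$ be as in \eqref{eq:rF}. There are random finite nonnegative measures $\nu_t$ on $[-1/r,1/r]$, weakly continuous in $t$ and of total mass $\frac12\Var_tF$, such that
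\begin{equation}\label{eq:pick}
\E_te^{zF}=\exp\Big(z\E_tF+\int\frac{z^2}{1-\lambda z}\nu_t(d\lambda)\Big),\qquad t\in[0,T],\ |\Re z|<r .
\end{equation}
Consequently, the conditional law of $F$ given $\cF_t$ is infinitely divisible. Its Gaussian part has variance $2\nu_t(\{0\})$, and its L\'evy density is
\[
x\mapsto\int_{\{\lambda:\lambda x>0\}}|\lambda|^{-3}e^{-x/\lambda}\nu_t(d\lambda).
\]
\end{theo}

We have to show that $z^{-1}\log\E_te^{zF}$ extends to a function on $\C_+$ with nonnegative imaginary part. To this end we approximate it by the Euler scheme $U\mapsto\E_sU+\frac z2\Var_sU$, applied to rational functions. The variance produces double poles. We cancel them by replacing $z$ with a nearby rational function that vanishes at the poles of $U$. Corollary~\ref{cor:var} then keeps the residues of the right sign.

\begin{proof}
Proposition~\ref{prop:zeros} applies with $s=0$, $\Gamma=\Omega$ and $D=\{|z|<r\}$. Put $U_t(z)=Y_t(z)/z$. By Theorem~\ref{thm:mart},
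\begin{equation}\label{eq:U}
U_t(z)=\E_tF+\frac z2\E_t\int_t^T\chi_za_s\chi_z^Tds,\qquad |z|<r,
\end{equation}
where $\chi_z=\psi_z/z$ solves $\chi_z=h+\frac z2\chi_z\diamond\chi_z$.

1. \emph{A change of variable.} For $|\mu|=1$ let $k_\mu(w)=i\frac{\mu+w}{\mu-w}$. This function is real on the unit circle, and its imaginary part is positive in $\D$ and negative outside $\ol\D$, including at $\infty$. Fix $\eta>0$ and $L>\max(\eta,3/r)$, and put
\[
Z(w)=\frac{-1}{i\eta+Lk_1(w)}=\frac{i(1-w)}{L+\eta+(L-\eta)w}.
\]
This M\"obius map sends $\D$ onto the disc $D_\eta=\{z:\Im(-1/z)>\eta\}$. These discs increase to $\C_+$ as $\eta\downarrow0$.

For a power series $g=\sum_lg_lw^l$ with coefficients in $\C$ or in $L^2$ let $\nn g=\sum_l2^{-l}\|g_l\|$. Then $\nn Z\le3/L<r$. The bilinear map $Q(\varphi,\chi)=\frac Z2\varphi\diamond\chi$ has norm at most $\gamma r/2$ with respect to $\nn\cdot$. By \eqref{eq:rF} and Lemma~\ref{lem:fix}, the equation $\chi=h+Q(\chi,\chi)$ has a solution $\chi=\sum_l\chi_lw^l$ with $\nn\chi\le2\|h\|_2$. By uniqueness for \eqref{eq:R}, $\chi(w)=\chi_{Z(w)}$ for $|w|\le1/2$.

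2. \emph{The scheme for Taylor coefficients.} Let $n$ be a power of $2$, $\delta=T/n$, $t_j=j\delta$ and $I_j=(t_{j-1},t_j]$. Let $N_1,\dots,N_n$ be positive integers, to be chosen below. Denote by $\cJ_j$ the operator that multiplies the $l$-th coefficient of a power series by the number $J_{N_j}(l)\in[0,1]$ of Lemma~\ref{lem:proj}. Define formal power series in $w$ with coefficients in $\cA$ by
\begin{equation}\label{eq:scheme}
\wt U^n=F,\qquad \wt V^j=\cJ_j\wt U^j,\qquad \wt U^{j-1}=\E_{t_{j-1}}\wt V^j+\frac Z2\Var_{t_{j-1}}\wt V^j .
\end{equation}
The integrands are computed recursively from $h$ by \eqref{eq:bracket}. Let $\chi^n$ be the power series that agrees on each $I_j$ with the integrand of $\wt V^j$. Unwinding \eqref{eq:scheme} gives
\begin{equation}\label{eq:unwind}
\wt U^j=\E_{t_j}F+\sum_{i>j}\cJ_{j+1}\cdots\cJ_{i-1}\Big[\frac Z2\E_{t_j}\int_{I_i}\chi^na_s(\chi^n)^Tds\Big]
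\end{equation}
and $\chi^n=h+Q_n(\chi^n,\chi^n)$, where
\[
Q_n(\varphi,\chi)=\sum_{j<i}1_{I_j}\cJ_j\cdots\cJ_{i-1}\Big[\frac Z2(1_{I_i}\varphi)\diamond\chi\Big].
\]
By the first bound in \eqref{eq:bil}, $Q_n$ also has norm at most $\gamma r/2$. The equation for $\chi^n$ is triangular in $j$, so it has only one formal solution. Hence $\chi^n$ is the fixed point from Lemma~\ref{lem:fix}, and
\[
\nn{\chi^n-\chi}\le2\nn{Q_n(\chi,\chi)-Q(\chi,\chi)}.
\]

Put $\varepsilon_n=\sum_jN_j^{-2}$. The map $Q_n$ differs from $Q$ in two ways. It omits the terms with $j=i$, and it multiplies the $l$-th coefficient by factors between $1-Cl^2\varepsilon_n$ and $1$. By \eqref{eq:bil}, the $l$-th coefficient of $Q_n(\chi,\chi)-Q(\chi,\chi)$ therefore has norm at most
\[
\sum_{l_1+l_2+l_3=l}|Z_{l_1}|\int_0^T(\gamma_\delta+Cl^2\varepsilon_n\gamma)\|\chi_{l_2}\|\|\chi_{l_3}\|ds .
\]
The same bound holds with the bracket replaced by $\gamma$. If $\varepsilon_n\to0$, dominated convergence gives $\nn{\chi^n-\chi}\to0$. Then, by \eqref{eq:U} and \eqref{eq:unwind}, for a fixed dyadic time $t=t_j$ each coefficient of $\wt U^j$ converges in $L^1(P)$ to the corresponding Taylor coefficient of $U_t(Z(w))$.

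Since $J_N(0)=1$, the constant coefficient $\chi^n_0$ does not depend on the $N_j$. In particular $\chi^n_0\to\chi_0$ in $L^2$ for any choice of them. We now choose
\begin{equation}\label{eq:Nj}
\rho_j^2=n^{-2}+256\gamma\int_{I_j}\gamma_\delta\|\chi^n_0\|^2ds,\qquad N_j=\lfloor\eta/\rho_j\rfloor .
\end{equation}
As $\gamma_\delta\to0$ boundedly, $\sum_j\rho_j^2\to0$. So the $N_j$ are positive for large $n$, $\min_jN_j\to\infty$ and $\varepsilon_n\to0$.

3. \emph{A scheme that preserves positivity.} For $N\ge1$ put
\[
Z_N=\frac{-1}{\frac\eta N\sum_{\lambda^N=1}k_\lambda+Lk_1}=\frac{-1}{\sum_{\lambda^N=1}\alpha_\lambda k_\lambda},\qquad\alpha_\lambda\ge\frac\eta N .
\]
Since $\frac1N\sum_{\lambda^N=1}k_\lambda=i+O(w^N)$, we have $Z_N=Z+O(w^N)$. The rational function $Z_N$ is real on the unit circle and maps $\D$ into $\C_+$. Its poles $\mu$ lie on the circle. By the Herglotz representation they are simple, with $Z_N/k_\mu\to\beta_\mu>0$ as $w\to\mu$. At an $N$-th root of unity $\lambda$ it vanishes, with $Z_Nk_\lambda\to-1/\alpha_\lambda$.

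Call a random function \emph{admissible at time $t$} if it has the form $c+\sum_\mu c_\mu k_\mu$, where $\mu$ runs through a deterministic finite subset of the circle, $c$ and the $c_\mu$ are real $\cF_t$-measurable elements of $\cA$, and $c_\mu\ge0$. Such a function has nonnegative imaginary part on $\D$. We construct functions $U^j$, admissible at time $t_j$, whose Taylor coefficients of order less than $\frac12\min_iN_i$ agree with those of $\wt U^j$.

Let $U^n=F$. Given $U^j$, write $N=N_j$ and $s=t_{j-1}$. Lemma~\ref{lem:proj} gives a function $V=c+\sum_{\lambda^N=1}c_\lambda k_\lambda$, admissible at time $t_j$, that agrees with $\cJ_jU^j$ in all orders less than $N/2$. Put
\[
U^{j-1}=\E_sV+\frac{Z_N}2\Var_sV .
\]
This function has the required Taylor coefficients. It is rational, finite at $\infty$ and real on the circle. Its poles lie on the circle and are simple, because $Z_N$ vanishes at the poles of $\Var_sV$, which have order at most two. Hence $U^{j-1}$ is the real constant $\Re U^{j-1}(0)$ plus a linear combination of the functions $k_\mu$ at its poles. The coefficients are
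\[
\frac{\beta_\mu}2\Var_sV(\mu)\quad\text{at the poles $\mu$ of }Z_N,\qquad
\E_sc_\lambda-\frac1{2\alpha_\lambda}\Var_sc_\lambda\quad\text{at the roots }\lambda .
\]
They belong to $\cA$ by Lemma~\ref{lem:aff}. Those of the first kind are nonnegative since $V(\mu)$ is real.

For those of the second kind, note that $0\le c_\lambda\le\Im V(0)$ and
\[
\Im V(0)=\E_s\Im V(0)+\int_{I_j}\Im\chi^n_0\,dM .
\]
By \eqref{eq:Nj} and Lemma~\ref{lem:exp}, $\E_s\exp(4c_\lambda/\rho_j)<\infty$. Corollary~\ref{cor:var} now gives
\[
\Var_sc_\lambda\le2\rho_j\E_sc_\lambda\le\frac{2\eta}N\E_sc_\lambda\le2\alpha_\lambda\E_sc_\lambda .
\]
So $U^{j-1}$ is admissible at time $t_{j-1}$.

4. \emph{Passage to the limit.} Fix a dyadic time $t=t_j$. Along a subsequence of $n$, almost surely, every Taylor coefficient of $U^j$ converges to that of $U_t(Z(w))$. Holomorphic functions on $\D$ with nonnegative imaginary part and bounded values at $0$ form a normal family. Hence $U_t$ extends holomorphically to $D_\eta$, with $\Im U_t\ge0$ there. Letting $\eta\downarrow0$ and reflecting, we see that $U_t$ extends to $\C\setminus\{x\in\R:|x|\ge r\}$, with $\Im U_t\ge0$ on $\C_+$.

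The function $\zeta\mapsto U_t(1/\zeta)-U_t(0)$ is thus holomorphic off $[-1/r,1/r]$, is real on the rest of the real line, vanishes at infinity, and has nonpositive imaginary part on $\C_+$. By Nevanlinna's theorem it equals $\int(\zeta-\lambda)^{-1}\nu_t(d\lambda)$ for a finite measure $\nu_t\ge0$ on $[-1/r,1/r]$. This is \eqref{eq:pick} for $|z|<r$, and the identity theorem extends it to the strip.

The moments of $\nu_t$ are Taylor coefficients of $Y_t$, which are continuous in $t$. So $\nu$ extends from the dyadic times to a weakly continuous family, and \eqref{eq:pick} holds for all $t$. Finally, for $\lambda\ne0$ and imaginary $z$,
\[
\frac{z^2}{1-\lambda z}=\int_{\{x:\lambda x>0\}}(e^{zx}-1-zx)|\lambda|^{-3}e^{-x/\lambda}dx ,
\]
which turns \eqref{eq:pick} into the L\'evy-Khintchine formula.
\end{proof}

\begin{remark}
Theorem~\ref{thm:id} does not extend to vectors. The pair $X=(W,W^2)$, with $W$ one-dimensional, is an affine diffusion on a parabola. Every linear combination of its coordinates is infinitely divisible. The vector $X_T$ is not, because a parabola contains no three collinear points $2x$, $x+y$, $2y$.
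\end{remark}

\section{The conditional Fourier-Laplace functional on its full domain}\label{sec:main}

We can now prove the main result. Its only hypothesis, besides \ref{A1} and \ref{A2}, is that the functional is defined.

\begin{theo}\label{thm:main}
Let $F\in\cA$, for instance $F$ as in \eqref{eq:F}, and suppose that $\E e^{\Re F}<\infty$. Then there are a constant $Y_0\in\C$ and a deterministic measurable function $\psi$, with $\int_0^T\|\psi(t)\sigma_t\|^2dt<\infty$ almost surely, such that the process $Y$ in \eqref{eq:Y} satisfies $Y_T=F$ and
\[
\E[e^F\,|\,\cF_t]=\exp(Y_t),\qquad t\in[0,T].
\]
In particular the conditional Fourier-Laplace functional never vanishes. The function $\psi\ol a$ is unique almost everywhere. If \eqref{eq:R} has a solution in $L^2$, then $\psi$ can be taken to be this solution.
\end{theo}

\begin{proof}
The last claim is Theorem~\ref{thm:mart}. Uniqueness holds because the martingale $\E_te^F$ determines $\psi(t)\sigma_t$. For existence write $F=F_1+iF_2$ with real $F_1,F_2$.

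1. Let $\rho<1$ be positive and let $D$ be the $\varepsilon$-neighbourhood of $[0,\rho]$. On $D$ we have $|e^{zF}|\le\exp(\rho F_1^++\varepsilon|F|)$. By H\"older's inequality and Lemma~\ref{lem:exp}, this bound lies in $L^p(P)$ for some $p>1$ if $\varepsilon$ is small. So Proposition~\ref{prop:zeros} proves the theorem for $\rho F$. Denote the corresponding objects by $\psi^\rho$, $Y^\rho$ and $N^\rho=\exp(Y^\rho)$.

As $\rho\uparrow1$, we have $e^{\rho F}\to e^F$ in $L^1(P)$. Hence $N^\rho$ converges uniformly in probability to $N_t=\E_te^F$, which is therefore continuous. It follows that the quadratic variations of the real and imaginary parts of $N^\rho-N$ tend to zero in probability. So $N^\rho\psi^\rho\sigma$ converges in $L^2(dt)$ in probability.

Suppose that $\inf_t|N_t|>0$ almost surely. Then $\psi^\rho\sigma$ converges in the same sense. By Lemma~\ref{lem:det} the limit is $\psi\sigma$ with a deterministic $\psi$. Thus $Y^\rho-Y_0^\rho$ converges uniformly in probability to the sum of the two integrals in \eqref{eq:Y}. Since $Y_T^\rho=\rho F\to F$, the constants $Y_0^\rho$ converge too, and the theorem follows. In particular it holds for real $F$, with a real $\psi$.

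2. It remains to show that $\inf_t|N_t|>0$ for complex $F$. By part 1 there is a real deterministic $\theta$ such that the probability measure $Q$ with density $e^{F_1}/\E e^{F_1}$ has density $\cE(\int_0^\cdot\theta\,dM)_T$. Put $\theta_n=\theta1_{\{\|\theta\|\le n\}}$. The densities of the measures $P^{\theta_n}$ from Corollary~\ref{cor:unique} converge in probability to that of $Q$, and hence in $L^1(P)$ by Scheff\'e's lemma.

Theorem~\ref{thm:id} applies to $F_2$ under each $P^{\theta_n}$. Formula \eqref{eq:pick} gives
\[
-\log\big|\E^{P^{\theta_n}}_te^{iyF_2}\big|=\int\frac{y^2}{1+\lambda^2y^2}\nu_t(d\lambda)\ge-y^2\log\big|\E^{P^{\theta_n}}_te^{iF_2}\big|,\qquad0<y\le1 .
\]
Letting $n\to\infty$, we obtain
\[
\big|\E^Q_te^{iF_2}\big|\ge\big|\E_t^Qe^{iyF_2}\big|^{1/y^2}
\]
almost surely for each $t$, and by right-continuity for all $t$ simultaneously. By Doob's inequality, the $Q$-probability that $\inf_t|\E^Q_te^{iyF_2}|\ge1/2$ tends to one as $y\downarrow0$. So $\inf_t|\E_t^Qe^{iF_2}|>0$ almost surely. Since $N_t=\E_te^{F_1}\cdot\E^Q_te^{iF_2}$, the proof is complete.
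\end{proof}

For $\psi\in L^2$, the identity $Y_T=F$ says by \eqref{eq:bracket} that \eqref{eq:R} holds after multiplication by $\ol a$. So Theorem~\ref{thm:main} provides a solution of the Riccati-Volterra equation in a weak sense. To obtain a solution in $L^2$ we use the following nondegeneracy condition.

\begin{assumption}\label{A3}
There is a constant $C$ such that $|vA^i(t)v^T|\le Cv\ol a(t)v^T$ for all real row vectors $v$, all $i\in\{1,\dots,d\}$ and almost all $t$.
\end{assumption}

It holds if $\ol a$ is uniformly positive definite. It also holds if, for some $\varepsilon>0$, all balls of radius $\varepsilon$ around the points $\ol x(t)$ lie in the convex hull of $E$, since then the matrices $\ol a(t)\pm\varepsilon A^i(t)$ are positive semidefinite.

\begin{theo}\label{thm:global}
Suppose that \ref{A3} holds. Let $F_0,F_1\in\cA$ be real, with real integrands $h_0,h_1$.
\begin{enumerate}
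\item[(i)] The equation $\psi=h_0+\frac12\psi\diamond\psi$ has a solution in $L^2$ if and only if $\E e^{F_0}<\infty$.
\item[(ii)] In this case there is $r>0$ such that $\psi=h_0+zh_1+\frac12\psi\diamond\psi$ has a solution in $L^2$ for every $z\in\C\setminus\{x\in\R:|x|\ge r\}$, and the solution is holomorphic in $z$.
\end{enumerate}
In particular, let $(u,f)$ be complex data and $F$ as in \eqref{eq:F}. If $\E e^{\Re F}<\infty$, then \eqref{eq:ric} has a unique solution $\psi\in L^2$, and \eqref{eq:formula} holds with $Y$ given by \eqref{eq:Y} and \eqref{eq:Y0AKO}.
\end{theo}

\begin{proof}
The last statement follows from (ii) with $z=i$ and Theorem~\ref{thm:mart}.

Let $\cH$ be the Hilbert space of measurable row vector valued functions with norm $\|\psi\|_\cH^2=\int_0^T\psi\ol a\psi^*dt$, modulo null functions. The natural map $L^2\to\cH$ is bounded, and $\psi\mapsto\int_0^T\psi\,dM$ is an isometry from $\cH$ into $L^2(P)$. By \ref{A3} and polarization, $\diamond$ extends to a bounded bilinear map $\cH\times\cH\to L^2$, and \eqref{eq:bracket} remains valid on $\cH$.

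1. We prove (i). One direction is contained in Theorem~\ref{thm:mart}. Conversely, let $\E e^{F_0}<\infty$ and take $\psi$ and $Y$ from Theorem~\ref{thm:main}; they can be chosen real. Jensen's inequality gives $Y_t\ge\E_tF_0$. Along a localizing sequence $\tau_n$,
\[
\frac12\E\int_0^{\tau_n}\psi a_t\psi^Tdt=Y_0-\E Y_{\tau_n}\le Y_0-\E F_0,
\]
so $\psi\in\cH$. By \eqref{eq:bracket}, the identity $Y_T=F_0$ shows that the function $h_0+\frac12\psi\diamond\psi\in L^2$ equals $\psi$ in $\cH$. This function is the desired solution.

2. We prove (ii) for $F_0=0$ and $h_0=0$. Write $F=F_1$, $h=h_1$, $r=r_F$ and $O=\C\setminus\{x\in\R:|x|\ge r\}$. For $z\in O$ let $Y_t(z)$ be the exponent in \eqref{eq:pick}. It is jointly continuous and holomorphic in $z$. On compact subsets of $O$ it is dominated by a multiple of
\[
\sup_t|\E_tF|+\sup_t\E_t\int_0^Tha_sh^Tds\in L^2(P).
\]
Let $\int_0^Tg_{t,z}dM$, with $g_{t,z}\in\cH$, be the orthogonal projection of $Y_t(z)$ onto the stochastic integrals of elements of $\cH$. Then $g_{t,z}$ is jointly continuous and holomorphic in $z$. For $|z|<r$, formulas \eqref{eq:Y} and \eqref{eq:bracket} give $g_{t,z}=1_{[0,t]}\psi_z-\frac12(1_{[0,t]}\psi_z)\diamond\psi_z$. Hence, for an interval $I=(s,t]$, the function $\varphi=1_I\psi_z$ solves
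\begin{equation}\label{eq:piece}
\varphi=1_Ig_{t,z}+\tfrac121_I(\varphi\diamond\varphi)\quad\text{in }\cH .
\end{equation}

Let $O'$ be a domain containing $0$ with compact closure in $O$. The set $\{g_{t,z}:t\in[0,T],z\in O'\}$ is relatively compact in $\cH$. So $\|1_Ig_{t,z}\|_\cH\to0$ uniformly as the length of $I$ tends to zero. For all short intervals $I$, Lemma~\ref{lem:fix} therefore gives a solution of \eqref{eq:piece} that is holomorphic on $O'$. It agrees with $1_I\psi_z$ for $z$ near $0$.

Summing over a partition of $[0,T]$, we obtain a holomorphic $\cH$-valued continuation $\wt\psi_z$ of $\psi_z$ to $O'$. Then $zh+\frac12\wt\psi_z\diamond\wt\psi_z$ is a holomorphic $L^2$-valued continuation of $\psi_z$. By the identity theorem it solves $\psi=zh+\frac12\psi\diamond\psi$ on $O'$. Such domains $O'$ exhaust $O$.

3. For general $F_0$ let $\theta\in L^2$ be the real solution from (i). Put $g=h_1-\cK(h_1B)$, which is real. By \eqref{eq:inv}, the function $\psi=\theta+\varphi$ solves the equation in (ii) if and only if
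\[
\varphi=zg+\cK\Big(\varphi B^\theta+\frac12A(\cdot,\varphi)\Big),
\]
where $B^\theta$ has the columns $b^i+A^i\theta^T$. By \eqref{eq:inv} for $B^\theta$, this is an equation of the type solved in part 2, for the process $X$ under $P^\theta$.

It remains to verify \ref{A3} under $P^\theta$. Let $v$ be real with $v\ol a(t)v^T=1$, and put $\xi=va_tv^T\ge0$. Then $\E\xi=1$, and $\E\xi^2\le C$ by \ref{A3} and Lemma~\ref{lem:mom}. By the Paley-Zygmund inequality, $P(\xi\ge1/2)\ge1/(4C)$. Since $P\ll P^\theta$, it follows that $P^\theta(\xi\ge1/2)\ge c$ for some $c>0$ independent of $v$ and $t$. Thus $v\E^{P^\theta}[a_t]v^T\ge\frac c2v\ol a(t)v^T$ for all real $v$, which gives \ref{A3} under $P^\theta$.
\end{proof}

\begin{remark}\label{rem:A3}
Assumption \ref{A3} cannot be omitted from Theorem~\ref{thm:global}. Let $dX_t=t\,dt+\sqrt{X_t}dW_t$ with $X_0=0$, and let $F=uX_T$. For $u<2/T$, the solution of \eqref{eq:ric} is $\psi(t)=u/(1-u(T-t)/2)$, and $\log\E e^F=\int_0^Tt\psi(t)dt$. By monotone convergence, $\E e^F=e^{2T}<\infty$ for $u=2/T$. But for this $u$ the only candidate for a solution is $\psi(t)=2/t$, which is not in $L^2$. It is the function provided by Theorem~\ref{thm:main}.
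\end{remark}

\section{The inhomogeneous rough Heston model}\label{sec:heston}

We apply the results to the model of \cite[Section 4]{AKO}. Let $\kappa,\theta,\bar\sigma,\eta$ be continuous nonnegative functions on $[0,T]$ with $\bar\sigma>0$. Let $\rho\in[-1,1]$, $S_0,V_0>0$ and $k(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(\frac12,1]$. Consider
\begin{align*}
dS_t&=S_t\eta(t)\sqrt{V_t}\big(\sqrt{1-\rho^2}dW^{(1)}_t+\rho\,dW^{(2)}_t\big),\\
V_t&=V_0+\int_0^tk(t-s)\kappa(s)(\theta(s)-V_s)ds+\int_0^tk(t-s)\bar\sigma(s)\sqrt{V_s}dW_s^{(2)} .
\end{align*}
It is shown in \cite{AKO} that a continuous weak solution with $V\ge0$ exists, and that $X=(\log S,V)^T$ solves \eqref{eq:sve} with $A^0=A^1=0$. For $u=(z,0)$ and $f=0$, equation \eqref{eq:ric} reduces to $\psi_1=z$ and
\begin{equation}\label{eq:frac}
\psi_2(t)=\int_t^Tk(s-t)R_z(s,\psi_2(s))ds,
\end{equation}
where
\[
R_z(s,y)=\frac{\eta(s)^2}2(z^2-z)+\big(\rho\bar\sigma(s)\eta(s)z-\kappa(s)\big)y+\frac{\bar\sigma(s)^2}2y^2 .
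\]
In \cite{AKO} this equation is solved for $\Re z\in[0,1]$.

\begin{corollary}\label{cor:heston}
Equation \eqref{eq:frac} has a unique square integrable solution for every $z\in\C\setminus\R$. For $z\in\R$ it has one if and only if $\E S_T^z<\infty$. The function
\[
\Phi(z)=z\log S_0+\int_0^T\big(\kappa(s)\theta(s)\psi_2(s)+V_0R_z(s,\psi_2(s))\big)ds
\]
satisfies $\E S_T^z=e^{\Phi(z)}$ whenever $\E S_T^{\Re z}<\infty$. There is a finite measure $\nu\ge0$ with compact support in $\R$ such that
\[
\Phi(z)=z\E\log S_T+\int\frac{z^2}{1-\lambda z}\nu(d\lambda),\qquad z\in\C\setminus\R .
\]
In particular $\log S_T$ is infinitely divisible, and the logarithm $\xi\mapsto\Phi(i\xi)$ of its characteristic function extends holomorphically to $\{\Re\xi\ne0\}$.
\end{corollary}

\begin{proof}
We have $\ol a(t)=A^2(t)v(t)$ with $v(t)=\E V_t$, so \ref{A3} holds if $\inf_tv(t)>0$. Let $c=\max\kappa$ and $g=\kappa\theta+(c-\kappa)v\ge0$. Then $v(t)=V_0+\int_0^tk(t-s)(g(s)-cv(s))ds$. In terms of Mittag-Leffler functions,
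\[
v(t)=V_0E_\alpha(-ct^\alpha)+\int_0^t(t-s)^{\alpha-1}E_{\alpha,\alpha}(-c(t-s)^\alpha)g(s)ds .
\]
Both $E_\alpha$ and $E_{\alpha,\alpha}$ are continuous and positive on $(-\infty,0]$, so $\inf_tv(t)>0$. Now apply Theorems~\ref{thm:global} and \ref{thm:mart}, noting that $\Phi(z)$ is the constant \eqref{eq:Y0AKO}. The representation of $\Phi$ holds near $0$ by Theorem~\ref{thm:id}, and on $\C\setminus\R$ by the identity theorem.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:fix}
Let $Q$ be a bilinear map on a complex Banach space with $\|Q(x,y)\|\le q\|x\|\|y\|$, and let $\|h\|\le1/(8q)$. Then $x\mapsto h+Q(x,x)$ is a contraction with constant $1/2$ of the closed ball of radius $1/(4q)$. Its fixed point has norm at most $2\|h\|$ and depends holomorphically on $h$.
\end{lemma}

\begin{proof}
On the ball we have $\|h+Q(x,x)\|\le\|h\|+\|x\|/4$ and $\|Q(x,x)-Q(y,y)\|\le\|x-y\|/2$. The Picard iterates are polynomials in $h$ and converge uniformly.
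\end{proof}

\begin{lemma}\label{lem:det}
Let $\varphi_n$ be deterministic measurable row vector valued functions such that $\varphi_n(t)\sigma_t\to\Xi_t$ in $dt\otimes P$-measure. Then $\Xi_t=\psi(t)\sigma_t$ almost everywhere for a deterministic measurable $\psi$. The same holds on $[s,T]$ with $P(\cdot\,|\Gamma)$ in place of $P$.
\end{lemma}

\begin{proof}
Pass to a subsequence that converges almost everywhere. Let $\Pi(t)$ be the orthogonal projection onto the range of $\E[\sigma_t\sigma_t^T]$; it is measurable in $t$. We have $v\sigma_t=0$ almost surely if and only if $v\Pi(t)=0$. So $v\mapsto v\sigma_t$ is an injective linear map on the finite-dimensional space $\{v:v=v\Pi(t)\}$. It is therefore a homeomorphism onto a closed subspace for convergence in probability. Hence $\psi(t)=\lim_n\varphi_n(t)\Pi(t)$ exists for almost every $t$ and has the required property.
\end{proof}

The last lemma is a discrete smoothing with a Jackson-type kernel. The functions $k_\mu$ are those of Section~\ref{sec:id}.

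\begin{lemma}\label{lem:proj}
For $N\ge1$ there are numbers $J_N(l)\in[0,1]$, $l\ge0$, with $1-J_N(l)\le Cl^2/N^2$ for an absolute constant $C$, and a nonnegative function $q_N$ on the unit circle, with the following property. If $U=c+\sum_\mu c_\mu k_\mu$ is a finite sum and
\[
V=c+\sum_{\lambda^N=1}\Big(\frac1N\sum_\mu q_N(\lambda/\mu)c_\mu\Big)k_\lambda,
\]
then the Taylor coefficients at $0$ satisfy $V_l=J_N(l)U_l$ for $0\le l<N/2$.
\end{lemma}

\begin{proof}
Let $n=\lfloor N/2\rfloor$. Let $p\in\ell^2(\mathbb Z)$ be the unit vector with $p_j$ a positive multiple of $\min(j+1,n+1-j)$ for $0\le j\le n$, and $p_j=0$ otherwise. Then $\sum_j(p_{j+1}-p_j)^2\le C/N^2$. Put $J_N(l)=\sum_jp_jp_{j+l}\in[0,1]$. We have
\[
1-J_N(l)=\frac12\sum_j(p_{j+l}-p_j)^2\le Cl^2/N^2 .
\]
For $|x|=1$ let $q_N(x)=|\sum_jp_jx^j|^2=\sum_{|j|\le n}J_N(|j|)x^j$. For $0\le l<N/2$, the only $j$ with $|j|\le n$ and $j\equiv l\pmod N$ is $j=l$. Hence
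\[
\frac1N\sum_{\lambda^N=1}q_N(\lambda/\mu)\lambda^{-l}=J_N(l)\mu^{-l}.
\]
Since $k_\mu(w)=i(1+2\sum_{l\ge1}\mu^{-l}w^l)$ and $J_N(0)=1$, the claim follows.
\end{proof}

\end{document}
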